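\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\pls}{\textup{\textsf{PLS}}}

\title{A Short Proof of the PLS-Completeness of $k$-Opt Local Search\\
for the Traveling Salesman Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $k$-Opt algorithm shortens a traveling salesman tour by exchanging up to
$k$ edges at a time. Heimann, Hoang, and Hougardy proved that finding a tour
which it cannot shorten is \pls-complete for $k\ge 15$. We give a much shorter
proof, and it works for all $k\ge 11$. It needs only one gadget, described by
a table with three rows, and one exchange argument disposes of all unwanted
tours. Like theirs, our reduction from Max-Cut is tight and covers the metric
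case.
\end{abstract}

\section{Introduction}

In the Traveling Salesman Problem (TSP) one looks for a lightest Hamiltonian
cycle, or \emph{tour}, in a complete graph with edge weights. The $k$-Opt
algorithm exchanges up to $k$ edges of the current tour whenever this makes
the tour lighter. The problem TSP/$k$-Opt asks for a tour at which the
algorithm stops. It belongs to the class \pls{} of Johnson, Papadimitriou, and
Yannakakis~\cite{JPY88}, whose complete problems are the hardest local search
problems with efficiently searchable neighborhoods.

Krentel~\cite{Kre89} gave a \pls-completeness argument for TSP/$k$-Opt with
$k$ in the thousands, and Monien, Dumrauf, and Tscheuschner~\cite{MDT10} asked
about small $k$. Heimann, Hoang, and Hougardy pointed out a gap in Krentel's
argument: a locally optimal tour might use the heavy edges that serve only to
make the graph complete. They proved \pls-completeness for
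$k\ge17$~\cite{HHH24} and then for $k\ge15$~\cite{HHH26a}. To our knowledge
this is the best bound with a written proof; see~\cite{HHH26a} for unpublished
claims of smaller values. Exponential running time under all pivot rules is
known even for $k=2$~\cite{HHH26b}, but this does not imply \pls-completeness.

We give a short proof of the theorem of~\cite{HHH26a}, with a smaller constant.

\begin{theorem}\label{thm:main}
For every fixed $k\ge 11$, TSP/$k$-Opt is \pls-complete, even on metric
instances.
\end{theorem}

The only result we use without proof is the \pls-completeness of Max-Cut on
graphs of maximum degree five~\cite{ET11}, which is also the starting point
of~\cite{HHH26a}. Section~\ref{sec:reduction} associates a \emph{standard
tour} with every cut. Section~\ref{sec:standard} shows that flipping a vertex
of degree $d$ exchanges at most $2d+1$ edges of this tour.
Section~\ref{sec:nonstandard} shows that every other tour can be improved by
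exchanging at most three edges. The theorem follows in
Section~\ref{sec:complete}.

\paragraph{Comparison with the proof of Heimann, Hoang, and Hougardy.}
The proof in~\cite{HHH26a} builds a sparse graph that has only standard tours.
This takes a strict and a flexible parity gadget, a partial orientation of the
Max-Cut instance that decides where each is used, and a forcing argument. XOR
gadgets control the size of the moves. A separate and long case analysis then
excludes the edges outside the sparse graph from local optima.

We let unwanted tours exist and remove all of them with the weights. Two ideas
make this possible. First, we put large prices also on edges that standard
tours use, in such a way that all standard tours pay the same total. Second,
we nest the gadgets, so that the one unwanted choice that neither a price nor
a degree constraint prevents would close a short cycle. The strict gadget, the
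XOR gadgets, the special orientation, and the forcing argument are no longer
needed, and the case analysis shrinks to Lemma~\ref{lem:first}.

Several ingredients come from~\cite{HHH26a}. These are the base cycle with one
detour for each Max-Cut vertex, the gadget itself, which is a directed form of
their flexible gadget, and the use of geometric priorities to repair a tour
where it first deviates from a standard tour. Lemma~\ref{lem:insert} is a
weight-free version of the 3-swap in their Section~6. Splitting each city into
two vertices is the usual passage from directed to undirected
tours~\cite{JV83}, and adding a constant to obtain a metric goes back
to~\cite{Kre89}.

\section{Preliminaries}

\subsection{Local search problems and the class \pls}

A local search problem equips each instance with solutions, an objective
function, and a neighborhood for every solution. A \emph{local optimum} is a
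solution without a strictly better neighbor. The problem is in \pls{} if in
polynomial time one can find some solution, evaluate a solution, and find a
better neighbor whenever there is one. A \emph{\pls-reduction} consists of
polynomial-time maps $h$ and $g$, where $h$ turns an instance $I$ of one
problem into an instance $h(I)$ of another, and $g$ turns solutions of $h(I)$
into solutions of $I$ and local optima into local optima. A problem in \pls{}
is \emph{\pls-complete} if all problems in \pls{} reduce to it.

The reduction is \emph{tight}~\cite{SY91} if for each $I$ there is a set $R$
of solutions of $h(I)$ with three properties.
\begin{enumerate}
\item[(T1)] All local optima of $h(I)$ lie in $R$.
\item[(T2)] For each solution of $I$, a preimage under $g$ in $R$ can be found
in polynomial time.
\item[(T3)] If improving steps lead from $r\in R$ to $r'\in R$ with no element
of $R$ in between, then $g(r')$ equals $g(r)$ or is a better neighbor of it.
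\end{enumerate}

\subsection{TSP/$k$-Opt and Max-Cut/Flip}

We view tours as edge sets. A tour $\rho$ arises from a tour $\tau$ by a
\emph{$k$-swap} if $|\tau\setminus\rho|\le k$; this relation is symmetric. The
swap is \emph{improving} if $\rho$ is lighter than $\tau$. In TSP/$k$-Opt the
edge weights are nonnegative integers and neighbors are given by $k$-swaps.
For fixed $k$ a tour has polynomially many neighbors, so the problem is
in \pls.

An instance of Max-Cut/Flip is a graph $H$ with integer edge weights $w$. A
solution is a set $S\subseteq V(H)$. Its value $w(\delta(S))$, to be
maximized, is the total weight of the edges with exactly one end in $S$. Its
neighbors arise by a \emph{flip}, which adds or removes one vertex.

\begin{theorem}[Els\"asser and Tscheuschner~\cite{ET11}]\label{thm:ET}
Max-Cut/Flip is \pls-complete on graphs of maximum degree five.
\end{theorem}

\section{The main reduction}\label{sec:reduction}

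Let $(H,w)$ be a Max-Cut instance without isolated vertices, and let $d(x)$ be
the degree of $x\in V(H)$. Number the edges $e_1,\dots,e_m$, where $m\ge1$,
and orient them arbitrarily.

\subsection{Cities and tours}

We create a \emph{city} $s_x$ for each $x\in V(H)$ and three \emph{gadget
cities} $a_i,b_i,z_i$ for each edge $e_i$. We call $a_i$ a \emph{token} of the
tail of $e_i$, and $b_i$ a token of its head. Thus $x$ has $d(x)$ tokens. They
are ordered by \emph{increasing} index, and $f_x$ denotes the first of them.

For each $y\in V(H)$, list the cities $z_i$ for which $e_i$ has head $y$, by
\emph{decreasing} index, and append $s_y$. Concatenate these lists in any order
and close them up to a directed cycle, the \emph{base cycle}. For a city $u$ on
the base cycle, $u'$ denotes its successor there. For a token $u$ of $x$, we
write $u'$ for the next token of $x$, and set $u'=s_x'$ if $u$ is the last one.

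For $S\subseteq V(H)$ we obtain a directed cycle $D_S$ through all cities by
inserting the tokens into the base cycle.
\begin{itemize}
\item For each $x\in S$, the tokens of $x$ are placed in their order directly
after $s_x$.
\item For each $i$, those of $a_i,b_i$ that are tokens of vertices outside $S$
are placed, in this order, directly after $z_i$.
\end{itemize}
For example, if $H$ consists of the edges $e_1=(x_1,y)$ and $e_2=(x_2,y)$, then
\begin{align*}
D_{\emptyset}&=(s_{x_1},\,s_{x_2},\,z_2,\,a_2,\,b_2,\,z_1,\,a_1,\,b_1,\,s_y),\\
D_{\{y\}}&=(s_{x_1},\,s_{x_2},\,z_2,\,a_2,\,z_1,\,a_1,\,s_y,\,b_1,\,b_2),\\
D_{\{x_1,y\}}&=(s_{x_1},\,a_1,\,s_{x_2},\,z_2,\,a_2,\,z_1,\,s_y,\,b_1,\,b_2).
\end{align*}

The TSP instance is the complete undirected graph with two vertices $u^-,u^+$
for each city $u$. The edges $u^-u^+$ are called \emph{links}. The
\emph{standard tour} $\tau_S$ consists of all links and of the edges $u^+v^-$
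for the arcs $(u,v)$ of $D_S$.

In any tour that contains all links, $u^+$ lies on exactly one further edge,
the \emph{exit} of $u$. If the exit is $u^+v^-$, we say that $u$ \emph{goes
to} $v$. An exit may also have the form $u^+v^+$.

\subsection{Edge weights}

Define an order $\prec$ on the cities: first the cities $s_x$, in any order,
and then
\[
b_1\prec z_1\prec a_1\prec b_2\prec z_2\prec a_2\prec\dots\prec
b_m\prec z_m\prec a_m .
\]
Let $W=1+2\sum_i|w(e_i)|$. The \emph{priority} of a city $u$ is $P_u=3^jW$,
where $j$ is the number of cities $v\succ u$. Hence
\begin{equation}\label{eq:priority}
P_u=W+2\sum_{v\succ u}P_v .
\end{equation}

Each gadget city has an \emph{owner} in $V(H)$, as well as first and second
choices of where to go. For an edge $e_i$ with tail $x$ and head $y$, they are
as follows.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|c|c|c}
city & owner & first choices & second choices\\ \hline
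$b_i$ & $y$ & $z_i'$ & $b_i'$\\
$z_i$ & $x$ & $a_i$ & $b_i,\ z_i'$\\
$a_i$ & $x$ & $b_i,\ z_i'$ & $a_i'$
\end{tabular}
\end{center}
The cities in each row are distinct. Let $Q_x$ be the sum of the priorities of
the gadget cities owned by $x$. By~\eqref{eq:priority} we have $Q_x<P_{s_x}$.

Each city $u$ pays a \emph{price} for its exit.
\begin{itemize}
\item A gadget city $u$ pays $0$ for going to a first choice, $P_u$ for going
to a second choice, and $2P_u$ for any other exit.
\item The city $u=s_x$ pays $0$ for going to $f_x$, pays $Q_x$ for going to
$s_x'$, and pays $2P_u$ for any other exit.
\end{itemize}
We now define the edge weights $c$. An edge that is not a link gets, for each
of its ends of the form $u^+$, the price that $u$ would pay for it. In
addition, the two edges $z_i^+(z_i')^-$ and $a_i^+b_i^-$ each get the
\emph{cut term} $w(e_i)$. Each link has weight $-L$, where $L$ is one plus the
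sum of the absolute weights of all other edges. Thus, of two tours with
different numbers of links, the one with more links is lighter.

A tour $\tau$ that contains all links has weight
\begin{equation}\label{eq:weight}
c(\tau)=-NL+\pi(\tau)+\omega(\tau),
\end{equation}
where $N$ is the number of cities, $\pi(\tau)$ is the sum of the prices paid,
and $\omega(\tau)$ is the sum of the cut terms in $\tau$. The values of
$\omega$ on any two tours differ by less than $W$.

The final instance has the weights $c+3L$. They lie in $[2L,4L]$, so they are
positive and satisfy the triangle inequality, and they can be computed in
polynomial time. The shift affects all tours equally, so we work with $c$.

\section{Standard tours}\label{sec:standard}

Fix $S\subseteq V(H)$. In $\tau_S$, the city $s_x$ goes to $f_x$ if $x\in S$
and to $s_x'$ otherwise. For an edge $e_i$ with head $y$, put
\[
t_i=\begin{cases} b_i&\text{if }y\notin S,\\ z_i'&\text{if }y\in S.\end{cases}
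\]
By the definition of $D_S$, the gadget cities go to the following cities.
\begin{equation}\label{eq:succ}
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|ccc}
 & b_i & z_i & a_i\\ \hline
\text{owner not in }S & z_i' & a_i & t_i\\
\text{owner in }S & b_i' & t_i & a_i'
\end{array}
\end{equation}
The upper row consists of first choices and the lower row of second choices.

\begin{lemma}\label{lem:weight}
All standard tours have the same total price $\pi$. Moreover,
$c(\tau_S)=C-w(\delta(S))$ for a constant $C$ that does not depend on $S$.
\end{lemma}

\begin{proof}
If $x\in S$, the cities owned by $x$ pay $Q_x$ together and $s_x$ pays nothing.
If $x\notin S$, they pay nothing and $s_x$ pays $Q_x$. So
$\pi(\tau_S)=\sum_xQ_x$. By~\eqref{eq:succ}, $z_i$ goes to $z_i'$ exactly when
both ends of $e_i$ are in $S$, and $a_i$ goes to $b_i$ exactly when neither
is. Hence $\omega(\tau_S)=\sum_iw(e_i)-w(\delta(S))$. Now
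use~\eqref{eq:weight}.
\end{proof}

\begin{lemma}\label{lem:flip}
For $x\notin S$, the tours $\tau_S$ and $\tau_{S\cup\{x\}}$ differ by a
$(2d(x)+1)$-swap.
\end{lemma}

\begin{proof}
We get $D_{S\cup\{x\}}$ from $D_S$ by moving the $d(x)$ tokens of $x$ to the
place directly after $s_x$. This destroys at most the arc leaving $s_x$ and
the two arcs at each of these tokens.
\end{proof}

\section{Non-standard tours}\label{sec:nonstandard}

We first show that a 3-swap can bring one edge of a target tour into the
current tour without losing any edge that the two already share.

\begin{lemma}\label{lem:insert}
Let $\tau$ and $\tau^*$ be tours of a complete graph, and let
$pq\in\tau^*\setminus\tau$. Then a 3-swap turns $\tau$ into a tour that
contains $pq$ and all of $\tau\cap\tau^*$.
\end{lemma}

\begin{proof}
As $pq\in\tau^*\setminus\tau$, each of $p$ and $q$ lies on an edge of
$\tau\setminus\tau^*$. Delete one such edge at $p$ and one at $q$. They are
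distinct, so two paths remain, one of which may be a single vertex. Both $p$
and $q$ are ends of these paths. Add $pq$. If this joins the two paths, close
the resulting path to a tour. Otherwise it closes one of them to a cycle that
misses a vertex. This cycle is not contained in $\tau^*$, so we can delete from
it an edge outside $\tau^*$. Again two paths cover all vertices, and we join
them to a tour. We have deleted at most three edges, none of them in $\tau^*$.
\end{proof}

For an arbitrary tour $\tau$, let $S(\tau)=\{x\in V(H): s_x^+f_x^-\in\tau\}$.
Note that $S(\tau_S)=S$. The next lemma is the core of the proof.

\begin{lemma}\label{lem:first}
Let $\tau$ be a non-standard tour that contains all links, and let
$S=S(\tau)$. Let $u$ be the first city in the order $\prec$ whose exits in
$\tau$ and $\tau_S$ differ. Then $u$ pays at least $P_u$ more in $\tau$ than
in $\tau_S$.
\end{lemma}

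\begin{proof}
The city $u$ exists, since otherwise $\tau_S\subseteq\tau$. Suppose that
$u=s_x$. By the definition of $S$ we have $x\notin S$, and in $\tau$ the city
$u$ goes neither to $f_x$ nor to $s_x'$. So it pays $2P_u$ instead of
$Q_x<P_u$.

Now let $u\in\{b_i,z_i,a_i\}$, where $e_i$ has tail $x$ and head $y$. The
possible prices are $0$, $P_u$, and $2P_u$. It therefore suffices to show that
in $\tau$ the city $u$ cannot go to any other choice that is at most as
expensive as its choice in~\eqref{eq:succ}.

Call a city $v$ \emph{taken} if its predecessor on $D_S$ comes before $u$ in
the order $\prec$. In that case $\tau$ contains the exit of this predecessor
in $\tau_S$ as well as the link of $v$. These are two edges at $v^-$, so $u$
cannot go to $v$. We note two facts.
\begin{enumerate}
\item[(a)] If $x\in S$ then $a_i$ is taken, and if $y\in S$ then $b_i$ is
taken. Indeed, the predecessor is $s_x$, $s_y$, or a token of index less
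than~$i$.
\item[(b)] If $u\ne b_i$, then the city in $\{b_i,z_i'\}$ other than $t_i$ is
taken. For $y\in S$ this city is $b_i$, and (a) applies. For $y\notin S$ it is
$z_i'$, whose predecessor is $b_i\prec u$.
\end{enumerate}

\emph{Case 1: $u=b_i$.} If $y\notin S$, then in $\tau_S$ the city $u$ goes to
its only first choice, and there is nothing to exclude. If $y\in S$, we must
exclude $z_i'$. Follow $D_S$ from $z_i'$ to $b_i$. By the order of the base
cycle, we first pass only cities $z_j$ and $a_j$ with $j<i$, then $s_y$, and
then tokens of $y$ of index less than $i$. All these cities come before $b_i$
in the order $\prec$. Hence $\tau$ contains the corresponding path from
$(z_i')^-$ to $b_i^+$. The edge $b_i^+(z_i')^-$ would close this path to a
cycle that misses $z_i^+$, so it is not in $\tau$.

\emph{Case 2: $u=z_i$.} If $x\notin S$, then in $\tau_S$ the city $u$ goes to
its only first choice. If $x\in S$, it goes to $t_i$, and its other two choices
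are taken by (a) and (b).

\emph{Case 3: $u=a_i$.} If $x\notin S$, then in $\tau_S$ the city $u$ goes to
the first choice $t_i$, and the other first choice is taken by (b). If
$x\in S$, it goes to its only second choice. Both first choices are then
taken: $t_i$ has the predecessor $z_i\prec u$, and (b) applies to the other.
\end{proof}

\begin{lemma}\label{lem:improve}
Every non-standard tour $\tau$ admits an improving 3-swap and is heavier than
all standard tours.
\end{lemma}

\begin{proof}
Suppose that $\tau$ misses a link. Apply Lemma~\ref{lem:insert} to this link
with $\tau^*=\tau_\emptyset$. The resulting tour has more links than $\tau$,
and so has every standard tour. All of them are therefore lighter than $\tau$.

Otherwise take $S$ and $u$ as in Lemma~\ref{lem:first}. Apply
Lemma~\ref{lem:insert} with $\tau^*=\tau_S$ to the exit of $u$ in $\tau_S$, and
call the resulting tour $\rho$. Let $\sigma$ be either $\rho$ or $\tau_S$.
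Then $\sigma$ contains all links, and all cities before $u$ have the same
exits in $\sigma$ as in $\tau$. The city $u$ pays at least $P_u$ less in
$\sigma$, and each city $v\succ u$ pays at most $2P_v$ more.
By~\eqref{eq:priority},
\[
\pi(\tau)-\pi(\sigma)\ \ge\ P_u-2\sum_{v\succ u}P_v\ =\ W .
\]
By Lemma~\ref{lem:weight}, $\pi(\tau)-\pi(\sigma)\ge W$ then holds for every
standard tour $\sigma$. Since the values of $\omega$ differ by less than $W$,
equation~\eqref{eq:weight} shows that $\rho$ and all standard tours are
lighter than $\tau$.
\end{proof}

\section{\pls-completeness for $k\ge 11$}\label{sec:complete}

\begin{theorem}\label{thm:reduction}
Fix $\Delta\ge1$ and $k\ge2\Delta+1$. There is a tight \pls-reduction from
Max-Cut/Flip on graphs of maximum degree at most $\Delta$ to TSP/$k$-Opt on
metric instances.
\end{theorem}

\begin{proof}
Let $(H_0,w)$ be the given instance, and put
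$d=\lfloor(k-1)/2\rfloor\ge\Delta$. Attach new leaves by edges of weight zero
until every vertex of $H_0$ has degree exactly $d$, and call the resulting
graph $H$. (The leaves serve only to avoid isolated vertices and to obtain
tightness.) Let $h(H_0,w)$ be the instance of Section~\ref{sec:reduction} for
$H$, and let $g(\tau)=S(\tau)\cap V(H_0)$. Every $S\subseteq V(H)$ has the same
value in $H$ as $g(\tau_S)$ has in $H_0$.

By Lemma~\ref{lem:improve}, a locally optimal tour is a standard tour
$\tau_S$. If flipping a vertex improved $g(\tau_S)$, then
Lemmas~\ref{lem:weight} and~\ref{lem:flip} would give an improving
$(2d+1)$-swap for $\tau_S$. As $2d+1\le k$, this is impossible. So $(h,g)$ is
a \pls-reduction.

It remains to check tightness, which is not needed for
Theorem~\ref{thm:main}. Let $R$ be the set of standard tours. We have just seen
(T1), and (T2) holds because $g(\tau_S)=S$ for $S\subseteq V(H_0)$. By
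Lemma~\ref{lem:improve}, improving swaps never leave $R$. So for (T3) we need
only consider a single improving $k$-swap from $\tau_S$ to $\tau_T$. By
Lemma~\ref{lem:weight}, it suffices to show that $S$ and $T$ differ in at most
one vertex of $H_0$.

Suppose that they differ in two such vertices $x$ and $y$. Then $s_x$, $s_y$,
and the $2d$ tokens of $x$ and $y$ all change their exits. Let $e_i$ be an edge
at $x$. If $S$ and $T$ differ in its tail, then $z_i$ changes its exit too. If
not, then the tail is neither $x$ nor $y$, and the head is $x$. So $t_i$
changes, and by~\eqref{eq:succ} one of $z_i,a_i$ changes its exit; neither has
been counted yet. In both cases $|\tau_S\setminus\tau_T|\ge2d+3>k$, a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The problem is in \pls. Its hardness follows from Theorem~\ref{thm:ET} and from
Theorem~\ref{thm:reduction} with $\Delta=5$.
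\end{proof}

\section{Concluding remark}

The constant $11$ comes only from the degree bound in Theorem~\ref{thm:ET}, and
the cases $2\le k\le10$ are not settled here. By Theorem~\ref{thm:reduction},
\pls-completeness of Max-Cut/Flip for maximum degree four would extend
Theorem~\ref{thm:main} to $k\ge9$. Likewise, tight \pls-completeness of
Max-Cut/Flip for any constant maximum degree $\Delta$ would carry over to
TSP/$k$-Opt for all $k\ge2\Delta+1$.

\end{document}
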